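# The exact backflow of Gaussian steering in non-Markovian Gaussian dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

Li, Li and Jin [arXiv:2402.00524] found numerically that, in an optical collision model, revivals of Gaussian steering follow the violation of divisibility in one steering direction but not in the other. We determine the exact relation between steering revivals and divisibility for every Gaussian evolution of finitely many modes, invertible or not. The optimal increase of ancilla-to-system steering, over all Gaussian probes, equals the smallest log-determinant cost of added noise that restores divisibility. The logarithmic negativity has the same optimal increase. For system-to-ancilla steering the formula holds with classical divisibility in place of quantum divisibility. The optimal backflow is additive, and an $n$-mode system needs at most $2n$ ancillary modes to approach it. We obtain closed forms for single-mode dynamics and for the collision model at any temperature.

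## I. Introduction

Quantum steering is the ability of one party to prepare, by local measurements, ensembles of a distant system that admit no local hidden-state description [1]. For Gaussian states and measurements it has a computable measure [2]. This measure cannot grow under local Gaussian channels. An increase, or *backflow*, therefore shows that an evolution cannot be divided into completely positive trace-preserving (CPTP) steps, which is the definition of non-Markovianity in Refs. [3,4].

Frigerio *et al.* applied this witness to quantum Brownian motion [5]. Li, Li and Jin [6] applied it to an all-optical collision model [7], using a two-mode squeezed vacuum (TMSV) as the probe. For a vacuum environment, their numerical Markovian region agrees with the divisible region when the ancilla steers the system, and is too large in the opposite direction. They also observed that the steering signal fades at late times while the violation of divisibility persists.

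De Santis *et al.* [8] proved that one ancillary mode can miss non-Markovianity altogether. They showed in two models that a second ancillary mode, kept on the system's side, can recover the signal, and suggested that other dynamics may need still more modes. We adopt their arrangement of ancillas. Related detection results are known for the negativity in finite dimensions [9]. Recently, Yamaguchi and Tajima characterized the convertibility of Gaussian shift models and showed that post-processing between Gaussian channels can be taken Gaussian [10].

These works either evaluate particular probes or decide whether a backflow or a post-processing exists. Here we determine *how large* the backflow can be. We prove an identity between its supremum over all Gaussian probes and a finite-dimensional minimization that involves only the two channels.

Two ideas come from earlier work. Measuring non-Markovianity by the noise needed to remove it goes back to Wolf *et al.* [11]. Reading an optimal input from the Lagrange multipliers of a log-determinant problem is modeled on the channel-enhancement method for classical Gaussian broadcast and wiretap channels [12]. The additional step in the quantum problem is to use the imaginary part of the multiplier to fix the commutators of the probed quadratures.

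Section II introduces the dynamics, and Sec. III defines the two quantities to be compared. Section IV states the identity and its consequences, and Sec. V summarizes. The appendices contain the proofs.

## II. Gaussian dynamics and the all-optical collision model

We normalize the vacuum covariance matrix to $\mathbb 1$ and write

$$
J=i\Omega,\qquad \Omega=\bigoplus\begin{pmatrix}0&1\\-1&0\end{pmatrix},
$$

with the size fixed by context. A real symmetric $\sigma$ is a covariance matrix exactly when $\sigma\ge J$, and then $\sigma>0$. A bar denotes complex conjugation, so $\bar J=-J$. First moments play no role.

A Gaussian evolution of an $n$-mode system $S$ is a family of channels

$$
\Lambda_t:\ \sigma\mapsto X_t\sigma X_t^T+Y_t,\qquad Y_t\ge\pm(J-X_tJX_t^T),
\tag{1}
$$

with real $X_t$ and real symmetric $Y_t$. Time may be discrete or continuous, and both matrices may be singular. The image of the vacuum is $V_t=X_tX_t^T+Y_t>0$.

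Our example is the model of Ref. [6]. In round $j$, a single system mode meets the environmental mode $E_j$ at a beam splitter with amplitudes $(r_1,t_1)$. Then $E_j$ meets $E_{j+1}$ at a beam splitter with amplitudes $(r_2,t_2)$. Here $r_i,t_i\ge0$ and $r_i^2+t_i^2=1$. With a phase shift $\varphi$, the two modes entering the next round are

$$
a_S'=e^{i\varphi}(r_1a_S+t_1a_{E_j}),\qquad
a_{E_{j+1}}'=t_2(t_1a_S-r_1a_{E_j})+r_2a_{E_{j+1}}.
$$

Let $c_j$ be the coefficient of the initial system mode in the system mode after $j$ rounds. The Cayley–Hamilton theorem for the $2\times2$ transfer matrix gives

$$
c_{j+1}=r_1(e^{i\varphi}-t_2)c_j+t_2e^{i\varphi}c_{j-1},\qquad c_0=1,\quad c_1=r_1e^{i\varphi}.
\tag{2}
$$

Put $\eta_j=|c_j|^2$. For thermal environmental modes with mean photon number $\bar n$, the matrix $X_j$ is $\sqrt{\eta_j}$ times a rotation, and

$$
Y_j=(1-\eta_j)(2\bar n+1)\mathbb 1.
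\tag{3}
$$

## III. Measures of non-Markovianity

### A. Optimal backflow of Gaussian steering

A *probe* is a Gaussian state of $S$ and two ancillas $B$ and $A$, each with finitely many modes. Only $S$ evolves, and correlations are taken across the cut $SB|A$. Write $\sigma_t$ for the covariance matrix of the probe at time $t$. In Ref. [6], $B$ is absent and $A$ is one mode.

For real $\sigma>0$ and imaginary antisymmetric $K$, the spectrum of $\sigma^{-1}K$ is real and symmetric about zero. Define

$$
g(\sigma,K)=\sum_{\lambda>1}\ln\lambda,
\tag{4}
$$

where the sum runs over this spectrum with multiplicity. We take

$$
K=\alpha J_S\oplus\alpha J_B\oplus(-\kappa J_A)
\tag{5}
$$

in three scenarios:

| Scenario | $(\alpha,\kappa)$ | Meaning of $g(\sigma,K)$ |
|---|---|---|
| $A\to SB$ | $(1,0)$ | Gaussian steering of the system's side [2] |
| $SB\to A$ | $(0,1)$ | Gaussian steering by the system's side [2] |
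| neg | $(1,1)$ | Logarithmic negativity [13] |

In the first two rows, the positive eigenvalues of $\sigma^{-1}K$ are the reciprocal symplectic eigenvalues of the steered party's conditional covariance matrix (a Schur complement of $\sigma$). In the last row they are those of the partially transposed covariance matrix. Thus Eq. (4) reproduces the standard definitions.

In each scenario, the optimal backflow between times $s<t$ is

$$
\mathcal B(s,t)=\sup_{\text{probes}}\big[g(\sigma_t,K)-g(\sigma_s,K)\big].
\tag{6}
$$

The supremum includes all numbers of ancillary modes. A probe with $A$ uncorrelated shows that $\mathcal B\ge0$.

### B. Noise needed to restore divisibility

For $\alpha\in\{0,1\}$, call a pair of real matrices $(X,\Delta)$ *feasible* if $\Delta$ is symmetric and

$$
XX_s=X_t,\qquad \Delta\ge0,\qquad
E:=Y_t+\Delta-\alpha J-X(Y_s-\alpha J)X^T\ge0.
\tag{7}
$$

For $\alpha=1$, this says that $\Lambda_t$ followed by random displacements of covariance $\Delta$ can be obtained from $\Lambda_s$ by a Gaussian quantum channel.

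For $\alpha=0$, the intermediate map need only be a classical Gaussian channel acting on Wigner functions. If $\Delta=0$ is feasible for $\alpha=0$, we call the step from $s$ to $t$ *classically divisible*.

Define

$$
f_\varepsilon(\Delta)=\frac12\ln\frac{\det(Y_t+\varepsilon\mathbb 1+\Delta)}{\det(Y_t+\varepsilon\mathbb 1)},
\qquad
\mathcal R_\alpha(s,t)=\lim_{\varepsilon\downarrow0}\ \inf_{\text{feasible}}f_\varepsilon(\Delta),
\tag{8}
$$

with $\inf\emptyset=\infty$. The limit exists in $[0,\infty]$ because $f_\varepsilon$ increases as $\varepsilon$ decreases.

The regularization matters only for singular $Y_t$. If $Y_t>0$, then $0\le f_0-f_\varepsilon\le n\ln(1+\varepsilon\|Y_t^{-1}\|)$, so one may set $\varepsilon=0$. In that case $\mathcal R_\alpha$ is the least increase in the entropy of the channel's Gaussian noise that makes the step divisible.

## IV. Results and discussions

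### A. Backflow equals the cost of restoring divisibility

**Theorem.** For any two $n$-mode Gaussian channels $\Lambda_s$ and $\Lambda_t$,

$$
\boxed{\ \mathcal B^{A\to SB}=\mathcal B^{\rm neg}=\mathcal R_1,\qquad \mathcal B^{SB\to A}=\mathcal R_0.\ }
\tag{9}
$$

The suprema are unchanged if $A$ and $B$ are restricted to at most $n$ modes each.

Appendix A proves the upper bound, and Appendix B constructs probes that approach it. In particular, for a single evolving mode, a third ancillary mode never improves the optimum.

**Corollary 1.**

1. $\mathcal B^{SB\to A}\le\mathcal B^{A\to SB}$.
2. $\mathcal B^{A\to SB}=0$ exactly when $\Lambda_t=\Phi\circ\Lambda_s$ for a CPTP map $\Phi$. Likewise, $\mathcal B^{SB\to A}=0$ exactly when the step is classically divisible.
3. Each $\mathcal B$ is additive under tensor products of evolutions. Probes entangled across several copies therefore give no advantage.

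*Proof.* Taking the real part of Eq. (7) shows that a pair feasible for $\alpha=1$ is feasible for $\alpha=0$. This gives item 1.

Whenever a feasible pair exists, the infimum in Eq. (8) is attained (Appendix B, Step 1). Hence $\mathcal R_\alpha=0$ exactly when $\Delta=0$ is feasible. For $\alpha=1$ this supplies a Gaussian $\Phi$. Conversely, no CPTP map on $S$ increases the logarithmic negativity [13], so any $\Phi$ forces $\mathcal R_1=\mathcal B^{\rm neg}=0$. This gives item 2.

For item 3, product probes show that $\mathcal B$ is superadditive, and direct sums of feasible pairs show that $\mathcal R_\alpha$ is subadditive. ∎

The proof of item 2 also recovers the known fact that $\Phi$ can be chosen Gaussian [10].

### B. Closed forms and the asymmetry of steering

Write $\ln^+x=\max\{0,\ln x\}$.

**Corollary 2.** Suppose that $X_s,X_t,Y_s,Y_t$ are invertible. Put $X=X_tX_s^{-1}$, and let $\mu_1\ge\dots\ge\mu_{2n}>0$ be the eigenvalues of $Y_t^{-1}XY_sX^T$. Then

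$$
\mathcal B^{SB\to A}=\frac12\sum_{k=1}^{2n}\ln^+\mu_k.
\tag{10}
$$

For $n=1$, put $\delta=\alpha|1-\det X|/\sqrt{\det Y_t}$. In all three scenarios,

$$
\mathcal B=
\begin{cases}
\ln\big(\sqrt{\mu_1\mu_2}+\delta\big), & \mu_2+\delta\sqrt{\mu_2/\mu_1}\ge1,\\[2mm]
\dfrac12\ln^+\!\Big(\mu_1+\dfrac{\delta^2}{1-\mu_2}\Big), & \text{otherwise}.
\end{cases}
\tag{11}
$$

When $\mu_1=\mu_2=\mu$, this reduces to $\mathcal B=\ln^+(\mu+\delta)$.

The derivation is in Appendix C. The parameter $\delta$ contains the whole asymmetry between the two steering directions.

For example, take $(X_s,Y_s)=(\mathbb 1,\mathbb 1)$ and $(X_t,Y_t)=(\mathbb 1/\sqrt2,\mathbb 1/2)$. Then $\mu=1$ and $\delta=\alpha$, so

$$
\mathcal B^{A\to SB}=\ln2,\qquad \mathcal B^{SB\to A}=0.
$$

Steering by the system's side misses this violation for every Gaussian probe, however many ancillary modes it has.

### C. Application to the collision model

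For the channels in Eq. (3), round $j$ is divisible if $\eta_j\le\eta_{j-1}$, since a further thermal attenuator implements it. If $0<\eta_{j-1}<\eta_j<1$, put

$$
\gamma_j=\frac{\eta_j-\eta_{j-1}}{\eta_{j-1}(1-\eta_j)}.
$$

Then $\mu=1+\gamma_j$ and $\delta=\alpha\gamma_j/(2\bar n+1)$, so

$$
\mathcal B(j-1,j)=\ln\left[1+\Big(1+\frac{\alpha}{2\bar n+1}\Big)\gamma_j\right].
\tag{12}
$$

If $\eta_j>\eta_{j-1}$ with $\eta_{j-1}=0$ or $\eta_j=1$, Eq. (8) gives an infinite value.

*The Markovian region.* Both steering directions, once optimized, detect exactly the nondivisible rounds at every temperature. The different regions found in Ref. [6] therefore come from the probe used there.

For $\varphi=0$ and $0<r_1<1$, the region is explicit. The coefficients in Eq. (2) are nonnegative, so $c_j\ge0$. The differences $c_{j-1}-c_j$ obey the same recurrence, and $c_0-c_1>0$. Thus all differences are nonnegative exactly when $c_2\le c_1$. Since $c_2=r_1^2+t_1^2t_2$, the dynamics is Markovian exactly when

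$$
t_2\le\frac{r_1}{1+r_1}.
\tag{13}
$$

*Late times.* In a vacuum environment, a TMSV with local variance $\cosh\xi$ has ancilla-to-system steering $-\ln(1-\eta_j+\eta_j/\cosh\xi)$. Its increase in a nondivisible round is at most $\ln(1+\eta_{j-1}\gamma_j)$, even at infinite squeezing. The optimum is $\ln(1+2\gamma_j)$. The factor $\eta_{j-1}$, which makes the TMSV signal fade, is absent from the optimum.

*Thermal noise.* By the steerability conditions of Ref. [6], the evolved TMSV has zero Gaussian steering in both directions when $\eta_j\le2\bar n/(2\bar n+1)$. Take $(r_1,r_2)=(0.5,0.9)$, $\varphi=0$ and $\bar n=1/4$. The coefficients in Eq. (2) sum to at most one, so $\eta_j\le\eta_2\approx0.3328<1/3$ for all $j\ge1$. The TMSV therefore shows no revival at any squeezing. In the second round, Eq. (12) gives $\mathcal B^{A\to SB}\approx0.60$ and $\mathcal B^{SB\to A}\approx0.40$.

## V. Summary

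The optimal backflow of Gaussian steering equals the log-determinant cost of the noise that restores divisibility. Steering of the system's side measures quantum divisibility, with the same optimum as the logarithmic negativity. Steering by the system's side measures classical divisibility. The identity holds for any number of modes and needs no invertibility assumption.

The optimization is over Gaussian probes without an energy constraint. The optimizing probes depend on the time interval, and the supremum is generally approached only at large energy. Every value below the supremum is exceeded by a finite-energy probe. The optimum at fixed energy, and the optimum of the negativity over non-Gaussian probes, are not determined here.

## Appendix A: Upper bound on the backflow

A tilde extends a matrix on $S$ by the identity on the ancillas. Noise matrices on $S$ are extended by zero.

**Lemma 1.** Let $\sigma>0$ be real and let $K$ be given by Eq. (5).

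(a) If $W$ is real, with an even number of linearly independent columns, then
$$
g(\sigma,K)\ge\frac12\ln\frac{|\det W^TKW|}{\det W^T\sigma W}.
$$

(b) If $Y\ge\pm\alpha(J-XJX^T)$ and $\sigma'=\tilde X\sigma\tilde X^T+Y>0$, then $g(\sigma',K)\le g(\sigma,K)$.

(c) For real $\Delta\ge0$,
$$
g(\sigma,K)-g(\sigma+\Delta,K)\le\frac12\ln\frac{\det(\sigma+\Delta)}{\det\sigma}.
$$

*Proof.* Let $n_-(H)$ count the negative eigenvalues of a Hermitian matrix $H$. It cannot increase under $H\mapsto T^\dagger HT$, or when a positive semidefinite matrix is added. For $\nu>0$, the number $n_-(\sigma-\nu K)$ counts the eigenvalues of $\sigma^{-1}K$ above $1/\nu$. Hence

$$
g(\sigma,K)=\int_0^1n_-(\sigma-\nu K)\,\frac{d\nu}{\nu}.
\tag{A1}
$$

This gives $g(\sigma,K)\ge g(W^T\sigma W,W^TKW)$. Part (a) follows because the eigenvalues come in opposite pairs and $\ln^+\lambda\ge\ln\lambda$.

For (b), use Eq. (A1) and

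$$
\sigma'-\nu K=\tilde X(\sigma-\nu K)\tilde X^T+\big[Y-\nu\alpha(J-XJX^T)\big].
$$

The bracket is positive semidefinite for $0\le\nu\le1$.

For (c), first let $K$ be any invertible imaginary antisymmetric matrix. Let $\lambda_k$ and $\lambda_k'$ be the ordered positive eigenvalues of $\sigma^{-1}K$ and $(\sigma+\Delta)^{-1}K$. The counting property gives $\lambda_k'\le\lambda_k$, so

$$
\sum_k(\ln^+\lambda_k-\ln^+\lambda_k')\le\sum_k\ln\frac{\lambda_k}{\lambda_k'}=\frac12\ln\frac{\det(\sigma+\Delta)}{\det\sigma}.
$$

Singular $K$ follows by continuity. ∎

Now fix a probe and a feasible pair $(X,\Delta)$, and put $\sigma=\sigma_t+\varepsilon\mathbb 1_S$. Then

$$
\sigma+\Delta=\tilde X\sigma_s\tilde X^T+Y,\qquad Y=Y_t+\varepsilon\mathbb 1+\Delta-XY_sX^T.
$$

By Eq. (7) and its conjugate, Lemma 1(b) applies. Thus $g(\sigma+\Delta,K)\le g(\sigma_s,K)$.

Since $\sigma\ge(Y_t+\varepsilon\mathbb 1)\oplus0$, taking a Schur complement gives $(\sigma^{-1})_{SS}\le(Y_t+\varepsilon\mathbb 1)^{-1}$. Lemma 1(c) then yields

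$$
g(\sigma,K)-g(\sigma_s,K)\le\frac12\ln\det\!\big[\mathbb 1+\Delta^{1/2}(\sigma^{-1})_{SS}\Delta^{1/2}\big]\le f_\varepsilon(\Delta).
$$

Taking the infimum over feasible pairs and letting $\varepsilon\downarrow0$ proves $\mathcal B\le\mathcal R_\alpha$.

## Appendix B: Probes that approach the bound

We first show that prescribed commutators can be realized on few modes.

**Lemma 2.** Let $\Gamma_A,\Gamma_B$ be imaginary antisymmetric $2p\times2p$ matrices. There are real $2p\times2p$ matrices $D_A,D_B$ with
$$
D_A^TJD_A=\Gamma_A,\qquad D_B^TJD_B=\Gamma_B,\qquad \ker D_A\cap\ker D_B=\{0\}.
$$

*Proof.* Let $\Gamma$ have rank $2\rho$. Split its real kernel as $F\oplus F'$, where $F$ is any subspace of dimension $p-\rho$. Map a complement of $\ker\Gamma$ onto $\rho$ modes using a Darboux basis. Map $F'$ bijectively onto the position coordinates of the other $p-\rho$ modes, and map $F$ to zero. The resulting matrix $D$ satisfies $D^TJD=\Gamma$ and $\ker D=F$.

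Assume without loss of generality that $\dim\ker\Gamma_A\le\dim\ker\Gamma_B$. Any choice of $F_A$ meets $\ker\Gamma_B$ in at most half the dimension of that space. We can therefore choose $F_B$ with $F_A\cap F_B=\{0\}$. ∎

In Steps 1–4 we assume that $XX_s=X_t$ has a solution. Feasible pairs then exist, since $\Delta$ can be taken large. Fix $\varepsilon>0$.

### Step 1: Lagrange multipliers

On a sublevel set of $f_\varepsilon$, the matrix $\Delta$ is bounded. The real part of Eq. (7) gives $XV_sX^T\le V_t+\Delta$, so $X$ is bounded too. Hence a minimizer $(X,\Delta)$ exists. Put $Y'=Y_t+\Delta$.

Work on the affine space $XX_s=X_t$. Increasing $\Delta$ by $\mathbb 1$ makes both matrix inequalities strict. This is Robinson's constraint qualification, under which a local minimizer has Lagrange multipliers [14]. The Lagrangian is

$$
\ln\det(Y'+\varepsilon\mathbb 1)-\operatorname{Tr}Z_0\Delta-\operatorname{Tr}ZE,
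$$

with real $Z_0\ge0$ and Hermitian $Z\ge0$. Complementary slackness and variation of $\Delta$ give

$$
(Y'+\varepsilon\mathbb 1)^{-1}=Z_0+\operatorname{Re}Z,\qquad Z_0\Delta=0,\qquad EZ=0.
\tag{B1}
$$

Varying $X$ by $ye^T$, with $y$ real and $e\in\ker X_s^T$ real, gives

$$
e^T\operatorname{Re}\big[(Y_s-\alpha J)X^TZ\big]=0.
\tag{B2}
$$

Steps 2–4 prove that **every feasible pair with such multipliers satisfies $\mathcal B\ge f_\varepsilon(\Delta)$**. If $Z=0$, then $Z_0$ is invertible and $\Delta=0$, so the claim is immediate. Assume $Z\ne0$.

### Step 2: Normal form of the multiplier

Since $0\le Z\le2\operatorname{Re}Z$, the range of $Z$ lies in that of $\operatorname{Re}Z$. Factor $\operatorname{Re}Z=RR^T$, with $R$ real and of full column rank. The orthogonal normal form of an antisymmetric matrix lets us arrange that

$$
Z=R(\mathbb 1+N)R^T,\qquad N=\bigoplus_{k=1}^p\nu_kJ,\qquad 0\le\nu_k\le1,
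\tag{B3}
$$

with $2\times2$ blocks. If the rank is odd, we append a zero column to $R$ to complete a block with $\nu_k=0$. In either case $p\le n$.

Cancel $R^T$ on the right in $EZ=0$ and in Eq. (B2). Since $J$ and $N$ are imaginary, we get

$$
ER(\mathbb 1+N)=0,\qquad \bar ER(\mathbb 1-N)=0,\qquad
e^\dagger(Y_sX^TR-\alpha JX^TRN)=0
\tag{B4}
$$

for all complex $e\in\ker X_s^T$. The middle identity is the conjugate of the first. All three hold trivially on an appended column.

Define

$$
m=\mathbb 1-R^TY'R.
$$

Equation (B1) gives $RR^T\le(Y'+\varepsilon\mathbb 1)^{-1}$, and hence $m\ge\varepsilon R^TR$. Since $m$ acts as the identity on $\ker R$, it follows that $m>0$.

Equation (B1) also gives $RR^T\Delta=(Y'+\varepsilon\mathbb 1)^{-1}\Delta$. Therefore

$$
\det(m+R^TY_tR)=\det(\mathbb 1-RR^T\Delta)=e^{-2f_\varepsilon(\Delta)}.
\tag{B5}
$$

### Step 3: The probe and its correlations at time $t$

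Choose a large number $\ell$, and set

$$
\Theta=\bigoplus_{k=1}^p\lambda_kJ,\qquad
\lambda_k=\begin{cases}1/\nu_k,&\nu_k>0,\\ \ell,&\nu_k=0.\end{cases}
$$

Because $\alpha+\kappa\ne0$, there are imaginary antisymmetric matrices solving

$$
\Gamma_B+\Gamma_A=-R^TX_tJX_t^TR,\qquad
\alpha\Gamma_B-\kappa\Gamma_A=\Theta-\alpha R^TJR.
$$

Give $A$ and $B$ $p$ modes each, and take $D_A,D_B$ from Lemma 2. The matrices

$$
D=\begin{pmatrix}D_B\\D_A\end{pmatrix},\qquad
W_0=\begin{pmatrix}X_t^TR\\D\end{pmatrix},\qquad
W=\begin{pmatrix}R\\D\end{pmatrix}
$$

have full column rank. By construction, $W_0^TJW_0=0$ and $W^TKW=\Theta$.

Choose a real symmetric $\sigma_*$ with $W_0^T\sigma_*W_0=m$. Let $\Pi$ be the orthogonal projector onto $(\operatorname{ran}W_0)^\perp$. The probe is

$$
\sigma(L)=\sigma_*+L\Pi.
\tag{B6}
$$

The form $\sigma_*-J$ is positive definite on $\ker\Pi$, because $W_0^T(\sigma_*-J)W_0=m$. A Schur complement shows that $\sigma(L)>J$ for all sufficiently large $L$. Thus the probe is a physical state.

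At time $t$ we have $W^T\sigma_tW=m+R^TY_tR$. Lemma 1(a) and Eq. (B5) give

$$
g(\sigma_t,K)\ge\sum_{k=1}^p\ln\lambda_k+f_\varepsilon(\Delta).
\tag{B7}
$$

### Step 4: Correlations at time $s$

The part of $\sigma_s$ that grows with $L$ is $L\tilde X_s\Pi\tilde X_s^T$. Using $X_s^TX^T=X_t^T$, its complex kernel is

$$
U=\left\{z=\begin{pmatrix}x\\Da\end{pmatrix}:\ x=X^TRa+e,\quad a\in\mathbb C^{2p},\quad e\in\ker X_s^T\right\}.
$$

Since $D$ is injective, $(a,e)$ are coordinates on $U$. The restrictions of $\sigma_s$ and $K$ to $U$ are the Hermitian forms

$$
\begin{aligned}
z^\dagger Pz&=a^\dagger ma+x^\dagger Y_sx,\\
z^\dagger\hat Kz&=a^\dagger(\Theta-\alpha R^TJR)a+\alpha\,x^\dagger Jx.
\end{aligned}
\tag{B8}
$$

Here $P>0$, and $P$ is independent of $L$ and $\ell$ in these coordinates. If $F$ is the real matrix mapping $(a,e)$ to $z$, block inversion gives $\sigma_s^{-1}\to FP^{-1}F^T$ as $L\to\infty$. Consequently

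$$
\lim_{L\to\infty}g(\sigma_s,K)=g(P,\hat K).
\tag{B9}
$$

We now find all eigenvalues of $P^{-1}\hat K$ above one. For $z=(a,e)$ and $z'=(a',0)$, expanding Eq. (B8) gives

$$
z^\dagger(P-\nu\hat K)z'=a^\dagger(\mathbb 1-\nu\Theta-R^TE_\nu R)a'+e^\dagger(Y_s-\nu\alpha J)X^TRa',
\tag{B10}
$$

where $E_\nu=\frac{1+\nu}2E+\frac{1-\nu}2\bar E$.

Let $a_k$ be the vector $(1,-i)^T/\sqrt2$ in block $k$. Then $Na_k=\nu_ka_k$ and $\Theta a_k=\lambda_ka_k$. Put $z_k=(a_k,0)$.

For $z'=z_k$ and $\nu=\nu_k$, Eq. (B4) shows that $E_{\nu_k}Ra_k=0$ and that the last term of Eq. (B10) vanishes. Hence

$$
z^\dagger(P-\nu_k\hat K)z_k=(1-\nu_k\lambda_k)\,a^\dagger a_k\qquad\text{for all }z\in U.
\tag{B11}
$$

*Blocks with $\nu_k>0$.* The right side of Eq. (B11) vanishes. Thus $z_k$ is an eigenvector of $P^{-1}\hat K$ with eigenvalue $\lambda_k\ge1$.

*Blocks with $\nu_k=0$.* Equation (B11) and its conjugate give $z^\dagger Pz_k=a^\dagger a_k$ and $z^\dagger P\bar z_k=a^\dagger\bar a_k$. The vectors $z_k,\bar z_k$ from these blocks are therefore $P$-orthonormal. The corresponding block of $\Theta$ is $\ell(a_ka_k^\dagger-\bar a_k\bar a_k^\dagger)$, so

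$$
P^{-1}\hat K=T+\ell(\Pi_+-\Pi_-).
$$

Here $\Pi_+$ and $\Pi_-$ are the $P$-orthogonal projectors onto the spans of these $z_k$ and $\bar z_k$. The operator $T$ is $P$-self-adjoint and independent of $\ell$. By Weyl's inequality, each such block supplies one eigenvalue $\ell+O(1)$. For large $\ell$, these exceed one and differ from the eigenvalues already found.

*There are no other eigenvalues above one.* Equation (1) implies $Y_s-\alpha J\ge-\alpha X_sJX_s^T$. Since $X_s^Tx=X_t^TRa$, it follows that

$$
z^\dagger(P-\hat K)z\ge a^\dagger(m-\Gamma)a,\qquad
\Gamma=\Theta-\alpha R^T(J-X_tJX_t^T)R.
\tag{B12}
$$

Let $\mathcal V$ be spanned by all eigenvectors with eigenvalue above one, together with those $z_k$ for which $\nu_k=1$. The form $P-\hat K$ is nonpositive on $\mathcal V$, and it vanishes there only on the span of those $z_k$.

Suppose $z\in\mathcal V$ has $a=0$. By Eq. (B12) the form vanishes at $z$, so $z$ is a combination of those $z_k$. The $a_k$ are independent, so $z=0$. Thus $z\mapsto a$ is injective on $\mathcal V$.

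On the image of this map, Eq. (B12) gives $\Gamma\ge m>0$. But $\Gamma$ is imaginary antisymmetric of size $2p$, so it has at most $p$ positive eigenvalues. Hence $\dim\mathcal V\le p$. The $p$ eigenvalues already found exhaust this dimension.

We conclude that

$$
g(P,\hat K)=\sum_{k=1}^p\ln\lambda_k+O(1/\ell).
$$

Combine this with Eqs. (B7) and (B9), letting first $L\to\infty$ and then $\ell\to\infty$. The result is $\mathcal B\ge f_\varepsilon(\Delta)$, as claimed. Applying it to the minimizer and letting $\varepsilon\downarrow0$ gives $\mathcal B\ge\mathcal R_\alpha$.

### Step 5: The case without a feasible pair

If $XX_s=X_t$ has no solution, there is a real $v$ with $X_sv=0$ and $X_tv\ne0$. Choose a real $u$ with $u^TX_tv=1$.

Prepare $S$ in the vacuum and $BA$ in a TMSV with local variance $\cosh\xi$. Let $y,y'$ be independent centered Gaussian variables of variance $2$. Displace $(q_B,p_B)$ by $(y,y')$, and displace the quadrature vector $\mathbf r_S$ of $S$ by $Lyv$.

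At time $s$, the system is uncorrelated with $BA$. The added noise on $B$ equals that of heterodyne detection followed by coherent-state preparation, so $BA$ is separable. Thus $g(\sigma_s,K)=0$ in all three scenarios.

At time $t$, the observables

$$
q_B-q_A-L^{-1}u^T\mathbf r_S\qquad\text{and}\qquad p_B+p_A
$$

have variances $2e^{-\xi}+L^{-2}u^TV_tu$ and $2e^{-\xi}+2$. Their coefficient matrix $W$ satisfies $|\det W^TKW|=(\alpha+\kappa)^2$, while $\det W^T\sigma_tW$ is at most the product of the two variances.

By Lemma 1(a), $g(\sigma_t,K)\to\infty$ as $\xi,L\to\infty$. Hence $\mathcal B=\infty=\mathcal R_\alpha$. This completes the proof of the Theorem. ∎

## Appendix C: Derivation of the closed forms

Under the hypotheses of Corollary 2, $X$ is unique. Apply a real congruence that takes $Y_t$ to $\mathbb 1$ and $XY_sX^T$ to $M=\operatorname{diag}(\mu_k)$. The objective becomes $\frac12\ln\det Y'$.

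For $\alpha=0$, the constraints are $Y'\ge\mathbb 1$ and $Y'\ge M$. The $k$th largest eigenvalue of $Y'$ is then at least $\max\{1,\mu_k\}$. A diagonal matrix attains all these bounds, which proves Eq. (10).

Now let $n=1$. We first justify restricting $\Delta$ to diagonal matrices. A symplectic transformation of the output at time $t$ leaves $\mathcal B$, $\mu_k$ and $\delta$ unchanged. We may therefore assume that $Y_t\propto\mathbb 1$ and that $XY_sX^T$ is diagonal.

Since $XJX^T=(\det X)J$, the feasible set of $\Delta$ is convex and invariant under reversing the sign of the off-diagonal entry. It thus contains the diagonal part of each of its elements.

Let $\Delta_\varepsilon$ minimize $f_\varepsilon$ among feasible diagonal matrices. The gradient of $f_\varepsilon$ there is diagonal, so $\Delta_\varepsilon$ minimizes the linearized objective over the whole feasible set. This is a strictly feasible semidefinite program, so it has multipliers satisfying Eq. (B1). Equation (B2) is vacuous because $X_s$ is invertible. Appendix B now gives

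$$
\inf_{\text{feasible}}f_\varepsilon\le f_\varepsilon(\Delta_\varepsilon)\le\mathcal B=\mathcal R_\alpha.
$$

Letting $\varepsilon\downarrow0$ shows that diagonal matrices suffice.

After rescaling $Y_t$ to $\mathbb 1$, it remains to minimize $\frac12\ln(y_1y_2)$ subject to

$$
y_k\ge\max\{1,\mu_k\},\qquad (y_1-\mu_1)(y_2-\mu_2)\ge\delta^2.
$$

For $\delta=0$ the result is Eq. (10), which agrees with Eq. (11). For $\delta>0$, the last constraint reads $y_1\ge h(y_2)$, where

$$
h(y)=\mu_1+\frac{\delta^2}{y-\mu_2},\qquad y>\mu_2.
$$

The function $yh(y)$ is convex. Its minimum is $(\sqrt{\mu_1\mu_2}+\delta)^2$, attained at $y_*=\mu_2+\delta\sqrt{\mu_2/\mu_1}$. Moreover, $h(y_*)=y_*\mu_1/\mu_2\ge y_*$.

If $y_*\ge1$, the point $(h(y_*),y_*)$ is feasible and gives the first line of Eq. (11). If $y_*<1$, then $yh(y)$ increases for $y\ge1$. The optimum is then $y_2=1$ and $y_1=\max\{1,h(1)\}$, which gives the second line. ∎
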